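\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\mS}{\mathsf{S}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}

\title{\textbf{Finiteness theorems for modular resurgent structures}}
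\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matrix-valued holomorphic quantum modular form is governed by a solution of the nonlinear three-term equation $W(\tau)=W(\tau/(\tau+1))W(\tau+1)$ on the cut plane. Such a solution encodes divergent perturbative series and infinite towers of Stokes constants. We prove that, in any rank, these data obey finiteness theorems like those for classical modular forms. Among the solutions of exponential size at most $K$, each is determined by $400K$ perturbative coefficients. The solutions of given growth form a finite-dimensional analytic space, whose dimension satisfies a Riemann--Roch estimate. For bounded rank and size, finitely many Stokes constants determine all the others, and only finitely many Stokes series have integer coefficients. No $q$-hypergeometric formula, Euler product or Hecke symmetry is assumed.
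\end{abstract}

\section{Introduction}\label{sec:intro}

The divergent series of complex Chern--Simons theory and of topological string theory share a feature that general resurgent series lack: their Stokes constants assemble into $q$-series with modular behavior. Fantini and Rella~\cite{FR,FR2} isolated this phenomenon for a single tower of Borel singularities and named it \emph{modular resurgence}. They conjectured a link with the quantum modular forms of Zagier~\cite{Z}. They also asked for a characterization of the resurgent structures that occur, and for a theory that covers several towers and vector-valued forms. Further cases have since been studied in~\cite{MR,CCFR}.

In the examples with several towers that come from hyperbolic knots, the problem is nonlinear. Garoufalidis and Zagier~\cite{GZ1,GZ2} found that the relevant object is a multiplicative matrix cocycle for the modular group. Its Stokes constants were computed for the simplest knots in~\cite{GGM}, its relation to Borel sums was studied in~\cite{FW}, and cocycles of $q$-hypergeometric origin are the subject of~\cite{GW,GRW}. All these cocycles come from explicit formulas. In this paper, we study the set of all of them.

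\begin{quote}
A \emph{period function of rank $n$} is a holomorphic $n\times n$ matrix $W$ on $\IC'=\IC\setminus\IR_{\le0}$, invertible at $\tau=1$, such that
\be\label{eq:3T}
W(\tau)=W\Big(\frac{\tau}{\tau+1}\Big)\,W(\tau+1)\,.
\ee
It has \emph{size at most $K$} if $\|W(\tau)^{\pm1}\|\le \re^{K(|\tau|+1/|\tau|)}$ for $\Re(\tau)>0$.
\end{quote}

The perturbative series are computed from the Taylor series of $W$ at $\tau=1$. The Stokes constants are the Fourier coefficients of the periodic matrix
\be\label{eq:S-intro}
\mS(\tau)=W(-1/\tau)\,W(\tau)\,,\quad \tau\in\IC\setminus\IR\,.
\ee
Both facts are explained in Section~\ref{sec:basics}.

The classical theory of modular forms rests on finiteness. The spaces are finite-dimensional, and a form is determined by a bounded number of coefficients~\cite{Sturm}. Nothing of the kind is visible in the definition of a quantum modular form, where the failure of modularity is only required to be analytic. We show that finiteness holds nonetheless. The first result is an explicit Sturm bound, which does not depend on the rank.

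\begin{theorem*}[Thm.~\ref{thm:sturm} and Cor.~\ref{cor:pert}]
Let $K\ge1$. Two period functions of the same rank and of size at most $K$ that agree to order $400K$ at $\tau=1$ are equal. In particular, within this class, the exponents and the first $\lceil400K\rceil$ perturbative coefficients determine the whole perturbative series and all the Stokes constants.
\end{theorem*}

The linear dependence on $K$ is optimal. The second result describes the set $\CM_n(\kappa)$ of period functions of rank $n$ for which $W(\tau)$ and $W(1/\tau)$ are $O(\re^{\kappa|\Im\tau|})$ in vertical strips. The parameter $\kappa/2\pi$ plays the role of the order of the pole at the cusp.

\begin{theorem*}[Thm.~\ref{thm:moduli}]
Let $W\in\CM_n(\kappa)$, with $\kappa$ outside an explicit discrete set that depends on $W(1)$. Near $W$, the set $\CM_n(\kappa)$ is a finite-dimensional complex analytic space. For fixed $W$, its dimension is $2n^2\kappa/\pi+O(1)$ as $\kappa\to\infty$.
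\end{theorem*}

The third result concerns the Stokes constants themselves. In the physical examples they are expected to count BPS states, so the integral case is of particular interest.

\begin{theorem*}[Thms.~\ref{thm:stokes} and~\ref{thm:torelli}, Cor.~\ref{cor:finite}]
Fix $n$ and $K$, and consider the period functions of rank $n$ and size at most $K$.
\begin{enumerate}
\item A fixed finite set of Stokes constants determines all the others.
\item Only finitely many of the series $\mS$ have integer coefficients.
\item If $\mS$ is irreducible, it determines $W$ up to finitely many explicit scalar factors.
\end{enumerate}
\end{theorem*}

The closest earlier work concerns the linear three-term equation, which is the triangular rank-two case of Eq.~\eqref{eq:3T}. There, finite-dimensionality follows from the correspondence with Maass forms of Lewis and Zagier~\cite{LZ}, extended in~\cite{BLZ}, or from the transfer operator of Mayer~\cite{Mayer}. We borrow two ideas from these works: the continuation of a solution from a half-plane to the cut plane, and the compactness of composition with $\tau\mapsto1+1/\tau$. The integrals that we use to invert difference operators are classical~\cite{Norlund}, and the reduction to finite dimension is that of Kuranishi~\cite{Kur}. Rigidity statements of a different kind appear in~\cite{CDS} for mock theta functions and in~\cite{BoLZ} for Euler products.

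Our theorems take quantum modularity as the hypothesis. They do not settle the conjectures of~\cite{FR}, which deduce it from resurgence, or those of~\cite{GZ1} for knots.

\medskip
The paper has the following structure. Section~\ref{sec:basics} introduces period functions, their perturbative series and their Stokes constants. Section~\ref{sec:finite} contains the proofs of the three results above. Section~\ref{sec:examples} gives examples, including one that shows the optimality of the Sturm bound. Section~\ref{sec:conclusion} lists some open questions.

\section{Basics of period functions and their resurgence}\label{sec:basics}

Throughout, $q=\re^{2\pi\ri\tau}$, the upper and lower half-planes are $\IH_\pm$, and $\|\cdot\|$ is the operator norm. We write
\be
T\tau=\tau+1\,,\quad S\tau=-1/\tau\,,\quad U\tau=\frac{\tau}{\tau+1}\,.
\ee

\subsection{Quantum modular cocycles}

A matrix-valued quantum modular form in the sense of~\cite{GZ1} gives invertible matrices $W_\gamma(x)$, for $\gamma\in\mathsf{PSL}_2(\IZ)$ and $x\in\IR\setminus\{\gamma^{-1}\infty\}$, with
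\be\label{eq:cocycle}
W_{\gamma\gamma'}(x)=W_\gamma(\gamma'x)\,W_{\gamma'}(x)\,,\quad W_T=1\,.
\ee
Since $S^2=1$, we have $W_S(-1/x)=W_S(x)^{-1}$. The cocycle is therefore determined by the restriction $W$ of $W_S$ to $\IR_{>0}$. The identities $U=TST=ST^{-1}S$ give
\be
W(x+1)=W_U(x)=W(Ux)^{-1}W(x)\,,\quad x>0\,,
\ee
which is Eq.~\eqref{eq:3T}. For a holomorphic quantum modular form, $W$ extends to $\IC'$.

\begin{definition}\label{def:period}
A \emph{period function of rank $n$} is a holomorphic map $W\colon\IC'\to\IC^{n\times n}$ that satisfies Eq.~\eqref{eq:3T} and is invertible at $\tau=1$.
\begin{enumerate}
\item It has \emph{size at most $K$} if, for $\Re(\tau)>0$, it is invertible and $\|W(\tau)^{\pm1}\|\le\re^{K(|\tau|+1/|\tau|)}$.
\item It belongs to $\CM_n(\kappa)$, where $\kappa>0$, if for every $R>1$
\be\label{eq:norms}
\sup_{1/2<\Re(\tau)<R}\re^{-\kappa|\Im\tau|}\big(\|W(\tau)\|+\|W(1/\tau)\|\big)<\infty\,.
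\ee
\end{enumerate}
We give $\CM_n(\kappa)$ the topology defined by the norms in Eq.~\eqref{eq:norms}.
\end{definition}

If $W$ is a period function, so is the transpose
\be\label{eq:sharp}
W^\sharp(\tau)=W(1/\tau)^{t}\,,
\ee
and it satisfies the same size bounds.

\begin{rmk}\label{rmk:multiplier}
Vector-valued forms usually have a multiplier, so that $W_T=\re^{X}$ is a constant matrix other than $1$. The cocycle $\re^{-(\gamma x)X}\,W_\gamma(x)\,\re^{xX}$ then satisfies Eq.~\eqref{eq:cocycle}, and this substitution increases the size by at most $\|X\|$. Our results thus cover constant multipliers.
\end{rmk}

The following lemma is the matrix form of an argument from~\cite{LZ}.

\begin{lemma}\label{lem:extend}
A holomorphic solution of Eq.~\eqref{eq:3T} on $\Re(\tau)>0$ extends to a solution on $\IC'$. On each compact subset of $\IC'$, the extension is a fixed finite product of factors $W(g\tau)$, where $g$ is a word in $T,U$ and $\Re(g\tau)>0$.
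\end{lemma}

\begin{proof}
Iterating Eq.~\eqref{eq:3T} expresses $W(\tau)$ as an ordered product of the matrices $W(g\tau)$ over the $2^\ell$ words $g$ of length $\ell$. The intervals $g^{-1}[-\infty,0]$ form the Stern--Brocot partition of $[-\infty,0]$ of depth $\ell$, whose spherical mesh tends to zero. The preimage under $g$ of the closed left half-plane is the spherical disk with diameter $g^{-1}[-\infty,0]$. For large $\ell$, all these disks miss a given compact subset of $\IC'$. The products are then holomorphic on the members of a connected exhaustion of $\IC'$, and they agree by the identity theorem.
\end{proof}

\subsection{Perturbative series and Stokes constants}

Put $A(\tau)=W(U\tau)$. This matrix is holomorphic at $\tau=\infty$, with $A(\infty)=W(1)$, and Eq.~\eqref{eq:3T} says that $W$ solves the linear difference equation
\be\label{eq:diff}
Y(\tau)=A(\tau)\,Y(\tau+1)\,.
\ee
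Evaluating Eq.~\eqref{eq:3T} at $-1/(\tau+1)$ gives the adjoint equation
\be\label{eq:adjoint}
W\Big(\frac{-1}{\tau+1}\Big)=W(-1/\tau)\,A(\tau)\,,\quad\tau\notin[-1,\infty)\,.
\ee
By Eqs.~\eqref{eq:diff} and~\eqref{eq:adjoint}, the matrix $\mS$ in Eq.~\eqref{eq:S-intro} has period one.

\begin{definition}\label{def:stokes}
The \emph{Stokes series} of $W$ is
\be
\mS(\tau)=W(-1/\tau)\,W(\tau)=\sum_{k\in\IZ}S_k^\pm\,q^k\,,\quad\tau\in\IH_\pm\,.
\ee
The matrices $S_k^\pm$ are the \emph{Stokes constants} of $W$. A \emph{perturbative series} of $W$, with \emph{exponents} a pair of commuting matrices $V,L$, is a series $\Phi\in\GL_n(\IC[\![\tau^{-1}]\!])$ such that $\Phi(\tau)\tau^L\re^{V\tau}$ solves Eq.~\eqref{eq:diff} formally, that is,
\be\label{eq:formal}
A(\tau)=\Phi(\tau)\,(1+1/\tau)^{-L}\,\re^{-V}\,\Phi(\tau+1)^{-1}\,.
\ee
\end{definition}

Directly from the definition,
\be\label{eq:covariance}
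\mS(-1/\tau)\,W(\tau)=W(\tau)\,\mS(\tau)\,.
\ee
So the Stokes series is itself quantum modular, as it is in the examples of~\cite{FR}.

The rest of this section justifies the terminology and is not used in the proofs of Section~\ref{sec:finite}. Suppose that $W(1)$ has distinct eigenvalues $\re^{-V_1},\dots,\re^{-V_n}$. We recall the following facts about Eq.~\eqref{eq:diff}~\cite{Birkhoff,BF,BK}.
\begin{itemize}
\item There is a perturbative series $\Phi$ with $V=\mathrm{diag}(V_j)$ and $L$ diagonal.
\item It is Gevrey-1 and resurgent, with Borel singularities in the towers $V_i-V_j+2\pi\ri\IZ$.
\item It is Borel summable in each non-vertical direction $\theta$ that avoids the nonzero points of these towers. The sum $s_\theta[\Phi]$ satisfies Eq.~\eqref{eq:formal}, and tends to $\Phi(\infty)$ as $\Re(\re^{\ri\theta}\tau)\to+\infty$.
\end{itemize}
Fix such a direction with $|\theta|<\pi/2$ and put
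\be
Y_+=s_\theta[\Phi]\,\tau^L\re^{V\tau}\,,\quad Y_-=s_{\theta+\pi}[\Phi]\,(-\tau)^L\re^{V\tau}\,.
\ee
For large $R$, Eq.~\eqref{eq:diff} continues $Y_\pm$ to invertible solutions on $\{\pm\Re(\tau)>R\}\cup\{|\Im\tau|>R\}$. Up to the formal monodromy, $Y_-^{-1}Y_+$ is the product of the Stokes automorphisms across one half of the Borel plane.

\begin{prop}\label{prop:stokes}
If moreover $W\in\CM_n(\kappa)$, there are matrices $P_\pm$ of Laurent polynomials in $q$ such that
\be
W(\tau)=Y_+P_+\,,\quad W(-1/\tau)=P_-Y_-^{-1}\,,\quad \mS=P_-\,(Y_-^{-1}Y_+)\,P_+\,.
\ee
\end{prop}

\begin{proof}
By Eqs.~\eqref{eq:diff} and~\eqref{eq:adjoint}, the matrices $P_+=Y_+^{-1}W$ and $P_-=W(-1/\tau)Y_-$ are periodic, and therefore entire. From a point of a far right vertical strip, $O(1+|\Im\tau|)$ unit steps to the right reach the region where $s_\theta[\Phi]$ is close to $\Phi(\infty)$. Since $A^{\pm1}$ is bounded along the way, $Y_+^{-1}$ grows at most exponentially in the strip. So does $P_+$, and hence its Fourier series is finite. The same argument on the left applies to $P_-$.
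\end{proof}

Thus $W$ is a Borel sum of the perturbative series, and $\mS$ is the total Stokes automorphism, both written in the frame selected by $W$.

\section{Finiteness in modular resurgence}\label{sec:finite}

Let $\Delta_0$ and $\Delta_1$ be the closed disks with diameters $[1/3,1]$ and $[1,3]$. They are exchanged by $\tau\mapsto1/\tau$, and
\be\label{eq:disks}
\Re(\tau)\ge\tfrac12\quad\Longrightarrow\quad U\tau\in\Delta_0\,,\quad 1+1/\tau\in\Delta_1\,.
\ee
On the half-plane $\Re(\tau)>1/2$, the coefficient of Eq.~\eqref{eq:diff} therefore involves only the values of $W$ on $\Delta_0$. That half-plane contains $\Delta_1$ in its interior. By Eq.~\eqref{eq:sharp}, the roles of the two disks can also be reversed. This gain of domain drives the proofs below.

\subsection{A Sturm bound}

\begin{theorem}\label{thm:sturm}
Let $W$ and $W'$ be period functions of the same rank and of size at most $K$, where $K\ge1$. If $W-W'=O((\tau-1)^m)$ at $\tau=1$ for an integer $m\ge400K$, then $W=W'$.
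\end{theorem}

\begin{proof}
Put $D=W-W'$ and $\varepsilon_i=\max_{\Delta_i}\|D\|$ for $i=0,1$. We will show that
\be\label{eq:contraction}
\varepsilon_1\le(8/9)^m\,\re^{47K}\,\varepsilon_0\,.
\ee

\emph{Step 1: variation of constants.} On $\Re(s)>0$, let $G=W'^{-1}D=W'^{-1}W-1$. Since $W'(s+1)^{-1}=W'(s)^{-1}W'(Us)$, we have
\be\label{eq:h}
h(s):=G(s)-G(s+1)=W'(s)^{-1}\,D(Us)\,W(s+1)\,.
\ee
The size bounds and Eq.~\eqref{eq:disks} give
\be\label{eq:h-bound}
\|h(s)\|\le\varepsilon_0\,\re^{K(2|s|+4)}\,,\quad\|G(s)\|\le1+\re^{K(2|s|+4)}\,,\quad\Re(s)\ge\tfrac12\,.
\ee

\emph{Step 2: recovering $G$ from $h$.} Let $M$ be the even integer with $K+1\le M<K+3$. Then $M\le4K\le m$ and $\pi M-2K\ge4$. Suppose that $5/8\le\Re(\tau)\le13/8$, and choose $c\in\{1/2,3/4\}$ such that $c+1/8\le\Re(\tau)\le c+7/8$.

The only integer in the strip $c\le\Re(s)\le c+1$ is $s=1$, where $G$ vanishes to order at least $M$. Hence $G(s)/\sin^M(\pi s)$ is holomorphic in this strip, and by Eq.~\eqref{eq:h-bound} it decays exponentially there. We integrate it against $\pi\cot\pi(s-\tau)$ around the strip. Both $\sin^M(\pi s)$ and the cotangent have period one, so the two sides combine into
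\be\label{eq:cauchy}
\frac{G(\tau)}{\sin^M(\pi\tau)}=-\frac1{2\ri}\int_{c-\ri\infty}^{c+\ri\infty}\frac{h(s)\cot\pi(s-\tau)}{\sin^M(\pi s)}\,ds\,.
\ee
For $s=c+\ri t$, we have
\be
|\sin\pi s|^2\ge\tfrac12+\sinh^2\pi t\ge\tfrac14\,\re^{2\pi|t|}\,,\quad|\cot\pi(s-\tau)|\le\cot\tfrac\pi8<\tfrac52\,,
\ee
and $\|h(s)\|\le\varepsilon_0\re^{6K+2K|t|}$. The right-hand side of Eq.~\eqref{eq:cauchy} therefore has norm at most
\be
\tfrac54\,2^M\re^{6K}\varepsilon_0\int_{\IR}\re^{-4|t|}\,dt\le2^M\re^{6K}\varepsilon_0\,.
\ee
Now use $|\sin\pi\tau|\le\re^{\pi|\Im\tau|}$, together with $M\le4K$ and $\log2+12\pi/5<33/4$. We obtain
\be\label{eq:G-bound}
\|G(\tau)\|\le\re^{39K}\varepsilon_0\,,\quad\tfrac58\le\Re(\tau)\le\tfrac{13}8\,,\quad|\Im\tau|\le\tfrac{12}5\,.
\ee

\emph{Step 3: the Schwarz lemma.} Let $\beta(\tau)=(\tau-1)/(\tau-\tfrac12)$, and let $\Delta'$ be the set where $|\beta|\le9/10$. It is the disk with diameter $[29/38,11/2]$, whose radius is less than $12/5$.

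Each $\tau\in\Delta'$ can be written as $\tau_0+j$, where $0\le j\le4$ is an integer and $\tau_0$ lies in the rectangle of Eq.~\eqref{eq:G-bound}. Then $G(\tau)=G(\tau_0)-\sum_{i=0}^{j-1}h(\tau_0+i)$. By Eq.~\eqref{eq:h-bound}, each term of the sum has norm at most $\re^{15K}\varepsilon_0$. Since $\|W'\|\le\re^{7K}$ on $\Delta'$, it follows that
\be
\max_{\Delta'}\|D\|\le\re^{7K}\big(\re^{39K}+4\re^{15K}\big)\varepsilon_0\le\re^{47K}\varepsilon_0\,.
\ee
The function $D/\beta^m$ is holomorphic on $\Delta'$, and $\beta$ maps $\Delta_1$ onto the disk with diameter $[0,4/5]$. The maximum principle now gives Eq.~\eqref{eq:contraction}.

\emph{Step 4: conclusion.} Applied to $W^\sharp$ and $W'^\sharp$, Eq.~\eqref{eq:contraction} gives the same inequality with $\varepsilon_0$ and $\varepsilon_1$ exchanged. Since $400\log(9/8)>47$, the constant in both inequalities is less than one. Hence $\varepsilon_0=\varepsilon_1=0$, and $D=0$.
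\end{proof}

\begin{cor}\label{cor:pert}
Let $W,W'$ be period functions of the same rank and of size at most $K$, where $K\ge1$. Suppose that they have perturbative series $\Phi,\Phi'$ with the same exponents, and that $\Phi-\Phi'=O(\tau^{-m})$ for an integer $m\ge400K$. Then $W=W'$. In particular, every perturbative series of one is a perturbative series of the other, and their Stokes constants coincide.
\end{cor}

\begin{proof}
By Eq.~\eqref{eq:formal}, $W(U\tau)-W'(U\tau)=O(\tau^{-m})$. Since $U\tau-1=-1/(\tau+1)$, Theorem~\ref{thm:sturm} applies.
\end{proof}

\subsection{The moduli space}

Let $\Lambda$ be an invertible matrix with eigenvalues $\lambda_1,\dots,\lambda_n$, repeated according to their algebraic multiplicity. We call $\kappa>0$ \emph{admissible} for $\Lambda$ if $\arg\lambda_j\not\equiv\pm\kappa\pmod{2\pi}$ for all $j$, and we put
\be\label{eq:nu}
\nu(\Lambda,\kappa)=\sum_{j=1}^n\#\{k\in\IZ:|\arg\lambda_j+2\pi k|<\kappa\}=\frac{n\kappa}{\pi}+O(n)\,.
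\ee

\begin{theorem}\label{thm:moduli}
Let $W\in\CM_n(\kappa)$, where $\kappa$ is admissible for $W(1)$, and let $\chi=2n\,\nu(W(1),\kappa)$. There is an integer $d(\kappa)\ge0$ such that a neighborhood of $W$ in $\CM_n(\kappa)$ is identified with the zero set of a holomorphic map
\be
\IC^{\chi+d(\kappa)}\supset\Omega\longrightarrow\IC^{d(\kappa)}\,,\quad\Omega\text{ open}\,.
\ee
The Stokes constants are restrictions of holomorphic functions on $\Omega$. For fixed $W$, the number $d(\kappa)$ does not increase with $\kappa$. Consequently,
\be
\chi\le\dim_W\CM_n(\kappa)\le\chi+d(\kappa)\,,\quad\dim_W\CM_n(\kappa)=\frac{2n^2\kappa}{\pi}+O_W(1)\,.
\ee
\end{theorem}

No assumption is made on the Jordan form of $W(1)$. Let $\Pi_R$ be the strip $1/2<\Re(\tau)<R$, where $R\ge4$. Let $\CB_\kappa(R)$ be the Banach space of holomorphic functions $y$ on $\Pi_R$ with finite norm $\sup\re^{-\kappa|\Im\tau|}|y(\tau)|$. We first compute the index of a difference operator between such spaces.

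\begin{lemma}\label{lem:constant}
If $\kappa$ is admissible for $\Lambda$, the operator
\be
\CD_\Lambda\colon\CB_\kappa(R+1)^n\to\CB_\kappa(R)^n\,,\quad(\CD_\Lambda y)(\tau)=y(\tau)-\Lambda\,y(\tau+1)\,,
\ee
is surjective, and its kernel has dimension $\nu(\Lambda,\kappa)$.
\end{lemma}

\begin{proof}
After making $\Lambda$ triangular, it suffices to treat a scalar $\lambda$. An element of the kernel is an exponential times a periodic function. Expanding the latter in a Fourier series shows that the kernel is spanned by the functions $\re^{\xi\tau}$ with $\lambda\re^\xi=1$ and $|\Im\xi|\le\kappa$. Equality is excluded by admissibility, so the dimension is as stated.

For surjectivity, we first solve
\be\label{eq:bounded}
y(\tau)-\mu\,y(\tau+1)=h(\tau)
\ee
in bounded functions when $\mu\notin\IR_{\ge0}$. Write $\mu=-\re^{-\eta}$ with $|\Im\eta|<\pi$. The kernel $p(u)=\pi\re^{\eta u}/\sin\pi u$ decays exponentially on vertical lines, has residue $1$ at $u=0$, and satisfies $p(u)=\mu\,p(u+1)$. For $\tau\in\Pi_{R+1}$, put
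\be
y(\tau)=\frac1{2\pi\ri}\int_{\sigma-\ri\infty}^{\sigma+\ri\infty}h(s)\,p(\tau-s)\,ds\,,\quad\sigma\in(\tfrac12,R)\,,\quad\sigma<\Re(\tau)<\sigma+1\,.
\ee
This does not depend on $\sigma$, and it solves Eq.~\eqref{eq:bounded} by the residue theorem. When $3/4\le\Re(\tau)\le R+3/4$, the contour can be kept at distance $1/8$ from the poles, so $y$ is bounded there. Eq.~\eqref{eq:bounded} then bounds $y$ on the rest of $\Pi_{R+1}$.

Now let $h\in\CB_\kappa(R)$, and consider the entire function $E(\tau)=\pi^{-1/2}\int_{-\infty}^{-\ri\tau}\re^{-u^2}du$. In vertical strips, $E$ has Gaussian decay as $\Im\tau\to-\infty$, and $1-E$ has Gaussian decay as $\Im\tau\to+\infty$. Therefore $h_+=\re^{\ri\kappa\tau}Eh$ and $h_-=\re^{-\ri\kappa\tau}(1-E)h$ are bounded. By admissibility, $\mu_\pm=\lambda\re^{\mp\ri\kappa}\notin\IR_{\ge0}$. If $y_\pm$ are bounded solutions of Eq.~\eqref{eq:bounded} for $(\mu_\pm,h_\pm)$, then $\re^{-\ri\kappa\tau}y_++\re^{\ri\kappa\tau}y_-$ is a preimage of $h$.
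\end{proof}

Let $\Delta_R\subset\Delta_1$ be the closed disk with diameter $[1,1+1/(R-1)]$. It contains $1+1/\tau$ whenever $\Re(\tau)\ge R-1$.

\begin{lemma}\label{lem:fredholm}
Let $f$ be an $n\times n$ matrix that is holomorphic near $\Delta_1$ and invertible on $\Delta_R$. Put $\Lambda=f(1)$, and let $\kappa$ be admissible for $\Lambda$. Then
\be
\CD\colon\CB_\kappa(R+1)^n\to\CB_\kappa(R)^n\,,\quad(\CD y)(\tau)=y(\tau)-f(1+1/\tau)\,y(\tau+1)\,,
\ee
is Fredholm of index $\nu(\Lambda,\kappa)$.
\end{lemma}

\begin{proof}
We claim that, for some constant $C$,
\be\label{eq:apriori}
\|y\|\le C\Big(\|\CD y\|+\max_{\Delta_1}|y|\Big)\,.
\ee
Otherwise there is a sequence with $\|y_j\|=1$, $\CD y_j\to0$, and $y_j\to0$ on $\Delta_1$. By Vitali's theorem, $y_j\to0$ on compact subsets of $\Pi_{R+1}$.

The convergence is in fact uniform on bounded subsets of the strip. Near the left edge, this follows by solving the formula for $\CD y_j$ for $y_j(\tau)$. Near the right edge, it follows by solving for $y_j(\tau+1)$, which is possible because $f$ is invertible on $\Delta_R$.

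Since $f(1+1/\tau)-\Lambda=O(1/\tau)$, we deduce that $(\CD-\CD_\Lambda)y_j\to0$ in norm. Hence $\CD_\Lambda y_j\to0$. By Lemma~\ref{lem:constant}, the distance from $y_j$ to the finite-dimensional space $\ker\CD_\Lambda$ tends to zero. On that space $\max_{\Delta_1}|\cdot|$ is a norm, so $\|y_j\|\to0$. This contradiction proves Eq.~\eqref{eq:apriori}.

Restriction to $\Delta_1$ is a compact operator by Montel's theorem. By Eq.~\eqref{eq:apriori}, $\CD$ therefore has closed range and finite-dimensional kernel. The same argument applies to the coefficients $f(1+t/\tau)$ for $0\le t\le1$. These give a norm-continuous path of semi-Fredholm operators from $\CD_\Lambda$ to $\CD$, and the index is constant along such a path~\cite[Ch.~IV, \S5]{Kato}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
Put $a_0(\tau)=W(\tau)$ and $b_0(\tau)=W(1/\tau)$. Fix $R\ge4$ so large that both are invertible on $\Delta_R$. Consider the continuous quadratic map
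\be
\CF\colon\big(\CB_\kappa(R+1)^{n\times n}\big)^2\longrightarrow\big(\CB_\kappa(R)^{n\times n}\big)^2
\ee
given by
\be\label{eq:F}
\CF(a,b)=\Big(a(\tau)-b(1+1/\tau)\,a(\tau+1)\,,\ \ b(\tau)-b(\tau+1)\,a(1+1/\tau)\Big)\,.
\ee

\emph{The zeros of $\CF$.} By Eq.~\eqref{eq:3T}, each element of $\CM_n(\kappa)$ gives a zero of $\CF$. Conversely, let $(a,b)$ be a zero close to $(a_0,b_0)$. Then $a$ and $b$ are invertible on $\Delta_R$. Solving the two equations for $a(\tau+1)$ and $b(\tau+1)$ extends both functions to $\Re(\tau)>1/2$. The extensions lie in $\CB_\kappa(R')^{n\times n}$ for every $R'$, and depend continuously on $(a,b)$. For $\Re(\tau)>0$, define
\be\label{eq:W-ab}
\widetilde W(\tau)=b(1+1/\tau)\,a(1+\tau)\,.
\ee
The first equation says that $\widetilde W(\tau)=a(\tau)$ for $\Re(\tau)>1/2$. The second, evaluated at $1/\tau$, says that $\widetilde W(\tau)=b(1/\tau)$ for $\Re(1/\tau)>1/2$. Therefore Eq.~\eqref{eq:W-ab} is Eq.~\eqref{eq:3T} for $\widetilde W$. By Lemma~\ref{lem:extend}, $\widetilde W\in\CM_n(\kappa)$. This identifies a neighborhood of $W$ with a neighborhood of $(a_0,b_0)$ in $\CF^{-1}(0)$.

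On a compact subset of $\IC'$, this construction expresses $\widetilde W(\tau)$ as a product of a bounded number of values of $a$ and $b$, and of inverses of their values on $\Delta_R$. These products are holomorphic in $(a,b)$ on a fixed ball about $(a_0,b_0)$, whether or not $\CF(a,b)=0$. Integrating $\widetilde W(-1/\tau)\widetilde W(\tau)q^{-k}$ from $\pm\ri$ to $\pm\ri+1$ thus extends every $S_k^\pm$ holomorphically to that ball.

\emph{The index.} The derivative $d\CF$ at $(a_0,b_0)$ sends $(\alpha,\beta)$ to
\be\label{eq:dF}
\begin{aligned}
&\Big(\alpha(\tau)-b_0(1+1/\tau)\,\alpha(\tau+1)\,,\ \ \beta(\tau)-\beta(\tau+1)\,a_0(1+1/\tau)\Big)\\
&\qquad-\Big(\beta(1+1/\tau)\,a_0(\tau+1)\,,\ \ b_0(\tau+1)\,\alpha(1+1/\tau)\Big)\,.
\end{aligned}
\ee
Apply Lemma~\ref{lem:fredholm} to the $n$ columns of $\alpha$ and the $n$ rows of $\beta$. Since $a_0(1)=b_0(1)=W(1)$, the first line of Eq.~\eqref{eq:dF} is Fredholm of index $\chi$. The second line factors through restriction to $\Delta_1$, so it is compact. Hence $d\CF$ is Fredholm of index $\chi$.

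Let $d(\kappa)$ be the dimension of its cokernel, and let $\varpi$ be a bounded projection onto its range. By the implicit function theorem, the equation $\varpi\CF=0$ defines a complex manifold of dimension $\chi+d(\kappa)$ near $(a_0,b_0)$. On this manifold, $\CF^{-1}(0)$ is cut out by the $d(\kappa)$ holomorphic equations $(1-\varpi)\CF=0$.

\emph{Monotonicity.} Let $\kappa'>\kappa$ be admissible, and write $Z_\kappa\subset Z_{\kappa'}$ for the two target spaces. Let $I\subset Z_{\kappa'}$ be the range of $d\CF$ for the weight $\kappa'$. It suffices to prove that $I+Z_\kappa=Z_{\kappa'}$, for then the cokernel at $\kappa$ surjects onto the cokernel at $\kappa'$.

The space $I+Z_\kappa$ is closed, because it contains a closed subspace of finite codimension. It contains every $u\in Z_{\kappa'}$ that is $o(\re^{\kappa'|\Im\tau|})$, because such a $u$ is the limit of $\re^{\delta\tau^2}u\in Z_\kappa$ as $\delta\to0^+$. Given $(h_1,h_2)\in Z_{\kappa'}$, use Lemma~\ref{lem:constant} to solve
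\be
\alpha(\tau)-W(1)\,\alpha(\tau+1)=h_1(\tau)\,,\quad\beta(\tau)-\beta(\tau+1)\,W(1)=h_2(\tau)\,.
\ee
By Eq.~\eqref{eq:dF}, the difference $(h_1,h_2)-d\CF(\alpha,\beta)$ is $O(|\tau|^{-1}\re^{\kappa'|\Im\tau|})+O(\re^{\kappa|\Im\tau|})$. It therefore lies in $I+Z_\kappa$, and so does $(h_1,h_2)$. The dimension estimate now follows from Eq.~\eqref{eq:nu}.
\end{proof}

\subsection{The role of the Stokes constants}

Let $\CK(n,K)$ be the set of period functions of rank $n$ and size at most $K$.

\begin{theorem}\label{thm:stokes}
There is an integer $m=m(n,K)$ with the following property. If $W,W'\in\CK(n,K)$ have the same Stokes constants $S_k^+$ for $|k|\le m$, then their Stokes series agree on $\IH_+$. The same holds for $S_k^-$ and $\IH_-$.
\end{theorem}

\begin{proof}
Give $\CK=\CK(n,K)$ the topology of locally uniform convergence on $\Re(\tau)>0$. By Montel's theorem and Lemma~\ref{lem:extend}, it is compact. On each strip $\Pi_R$, both $W(\tau)$ and $W(1/\tau)$ are $O(\re^{K|\Im\tau|})$, uniformly on $\CK$. Hence the inclusion $\CK\to\CM_n(\kappa)$ is continuous for every $\kappa>K$.

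Let $(W_1,W_2)\in\CK\times\CK$, and choose $\kappa>K$ admissible for both $W_1(1)$ and $W_2(1)$. Theorem~\ref{thm:moduli} embeds a neighborhood of this pair continuously in a finite-dimensional open set $\Omega_1\times\Omega_2$. On that set, the entries of all the differences $S_k^+(W)-S_k^+(W')$ are holomorphic.

Near any point, the common zero set of a family of holomorphic functions in finitely many variables is the zero set of a finite subfamily~\cite[Ch.~II, \S E]{GR}. So the assertion holds, for some $m$, on a neighborhood of $(W_1,W_2)$. Finitely many such neighborhoods cover $\CK\times\CK$, and we take the largest $m$. The proof for $\IH_-$ is the same.
\end{proof}

We call a Stokes series \emph{irreducible} if every holomorphic matrix on $\IC\setminus\{0\}$ that commutes with it pointwise on $\IC\setminus\IR$ is scalar.

\begin{theorem}\label{thm:torelli}
Let $W,W'\in\CK(n,K)$ have the same Stokes series $\mS$ on $\IC\setminus\IR$, and suppose that $\mS$ is irreducible. Then
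\be\label{eq:twist}
W'(\tau)=\tau^{k}\,\re^{v(\tau+1/\tau-3)}\,W(\tau)\,,\quad k\in\IZ\,,\quad\re^{6v}=(-1)^k\,,
\ee
with $|v|\le2K$ and $|k|\le8K$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:extend}, $W$ and $W'$ are invertible on $\IC'$. The equality of the Stokes series, evaluated at $-1/\tau$, can be written as
\be\label{eq:H}
W(\tau)^{-1}W'(\tau)=W(-1/\tau)\,W'(-1/\tau)^{-1}\,,\quad\tau\in\IC\setminus\IR\,.
\ee
The left-hand side is holomorphic off $\IR_{\le0}$, and the right-hand side is holomorphic off $\IR_{\ge0}$. They therefore define an invertible holomorphic matrix $H$ on $\IC\setminus\{0\}$.

By Eq.~\eqref{eq:covariance}, $W\mS W^{-1}=W'\mS W'^{-1}$. Thus $H$ commutes with $\mS$ and is a scalar function. Now Eq.~\eqref{eq:H} reads $H(\tau)H(-1/\tau)=1$. This extends the bound $|H^{\pm1}|\le\re^{2K(|\tau|+1/|\tau|)}$ from the right half-plane to all of $\IC\setminus\{0\}$.

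Write $H=\tau^k\re^{u}$, where $k\in\IZ$ is the winding number and $u$ is holomorphic on $\IC\setminus\{0\}$. Since $\Re(u)=O(|\tau|+1/|\tau|)$, we have $u=v\tau+v'/\tau+c$. The scalar $H$ satisfies Eq.~\eqref{eq:3T}, which forces $v'=v$ and $\re^{c}=\re^{-3v}$. The relation $H(\tau)H(-1/\tau)=1$ then gives $\re^{6v}=(-1)^k$, so $v$ is imaginary. Finally, the bound on $H^{\pm1}$ gives $|v|\le2K$ along the imaginary axis, and $2^{|k|}\le\re^{5K}$ at $\tau=2$.
\end{proof}

\begin{cor}\label{cor:finite}
Among the Stokes series of the elements of $\CK(n,K)$, only finitely many have all their Stokes constants in $\IZ^{n\times n}$. Only finitely many elements of $\CK(n,K)$ have a Stokes series that is both integral and irreducible.
\end{cor}

\begin{proof}
Each $S_k^\pm$ is continuous on the compact set $\CK(n,K)$, and so takes finitely many integral values. By Theorem~\ref{thm:stokes}, finitely many of the $S_k^\pm$ determine $\mS$. The second statement then follows from Theorem~\ref{thm:torelli}.
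\end{proof}

\section{Examples of period functions}\label{sec:examples}

\subsection{From the Dedekind eta function}

For all $v,k\in\IC$, the function
\be\label{eq:dedekind}
W(\tau)=\tau^{k}\,\re^{v(\tau+1/\tau-3)}
\ee
is a period function of rank one and of finite size. Its exponent is the one in the reciprocity law for Dedekind sums, and its Stokes series is the constant $\re^{-6v\pm\pi\ri k}$ on $\IH_\pm$. So the ambiguity in Theorem~\ref{thm:torelli} does occur. At $W=1$ and for $0<\kappa<2\pi$, Theorem~\ref{thm:moduli} gives $\chi=2$, which matches the two parameters in Eq.~\eqref{eq:dedekind}.

\subsection{From Maass cusp forms}

The matrix
\be\label{eq:maass}
W(\tau)=\begin{pmatrix}1&\psi(\tau)\\0&\tau^{-2s}\end{pmatrix}
\ee
satisfies Eq.~\eqref{eq:3T} exactly when $\psi(\tau)=\psi(\tau+1)+(\tau+1)^{-2s}\psi(U\tau)$. This is the three-term equation of~\cite{LZ}. The Stokes series is
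\be
\mS(\tau)=\begin{pmatrix}1&\psi(\tau)+\tau^{-2s}\psi(-1/\tau)\\0&\re^{\mp2\pi\ri s}\end{pmatrix}\,,\quad\tau\in\IH_\pm\,.
\ee
If $s=1/2$ and $\psi(\tau)=f(\tau)-\tau^{-1}f(-1/\tau)$ with $f$ periodic, as in~\cite[Section~4.2]{FR}, the upper right entry is $2f$. Definition~\ref{def:stokes} thus recovers the generating function of the Stokes constants found there.

Suppose that $\psi=O(\re^{|\tau|+1/|\tau|})$ for $\Re(\tau)>0$. This holds for the period functions of Maass cusp forms, which grow at most polynomially~\cite{LZ}. After $\psi$ is multiplied by a small constant, the matrix in Eq.~\eqref{eq:maass} has size at most $2|s|+1$. Comparing it with the matrix for $\psi=0$, Theorem~\ref{thm:sturm} shows that a nonzero $\psi$ vanishes at $\tau=1$ to order less than $400(2|s|+1)$.

\subsection{From coboundaries}

Let $j\ge1$ be an integer. In Eq.~\eqref{eq:maass}, take $s=0$ and
\be
\psi(\tau)=\tfrac14\big(\sin^{2j}(\pi/\tau)-\sin^{2j}(\pi\tau)\big)\,.
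\ee
The resulting period function has size at most $K=2\pi j$. It is not the identity matrix, but it agrees with the identity to order $2j=K/\pi$ at $\tau=1$. The bound in Theorem~\ref{thm:sturm} therefore has the right order of magnitude, and the size hypothesis cannot be dropped.

\section{Conclusions}\label{sec:conclusion}

We have shown that the three-term equation, together with exponential growth, reduces the resurgent data of a quantum modular form to finitely many parameters. This holds in every rank, and so for any number of towers in the Borel plane. Three questions remain open.

Firstly, the integer $m(n,K)$ in Theorem~\ref{thm:stokes} comes from a compactness argument and is not effective. An explicit value would reduce identities between Stokes series, such as those proposed in~\cite{GGM}, to a size estimate and a finite computation.

Secondly, the obstruction number $d(\kappa)$ in Theorem~\ref{thm:moduli} is eventually constant, but we have not identified its limit. Where the limit is zero, the moduli space is smooth of dimension exactly $\chi$ for large $\kappa$.

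Finally, by Corollary~\ref{cor:finite}, the period functions of finite size with an integral irreducible Stokes series form a countable set. They lie in moduli spaces of arbitrarily large dimension. It is natural to ask whether all of them come from $q$-hypergeometric series, as the cocycles of~\cite{GW,GRW} do.

\begin{thebibliography}{99}

\bibitem{FR} V.~Fantini and C.~Rella, \emph{Modular resurgent structures}, arXiv:2404.11550.

\bibitem{FR2} V.~Fantini and C.~Rella, \emph{Strong-weak symmetry and quantum modularity of resurgent topological strings on local $\mathbb{P}^2$}, arXiv:2404.10695.

\bibitem{Z} D.~Zagier, \emph{Quantum modular forms}, in Quanta of Maths, Clay Math. Proc. \textbf{11} (2010) 659--675.

\bibitem{MR} E.~McSpirit and L.~Rolen, \emph{Quantum modular forms and resurgence}, preprint (2025).

\bibitem{CCFR} M.~C.~N.~Cheng, I.~Coman, V.~Fantini and C.~Rella, \emph{Modular resurgent structures for vectors}, arXiv:2608.08902.

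\bibitem{GZ1} S.~Garoufalidis and D.~Zagier, \emph{Knots, perturbative series and quantum modularity}, SIGMA \textbf{20} (2024) 055.

\bibitem{GZ2} S.~Garoufalidis and D.~Zagier, \emph{Knots and their related $q$-series}, SIGMA \textbf{19} (2023) 082.

\bibitem{GGM} S.~Garoufalidis, J.~Gu and M.~Mari\~no, \emph{The resurgent structure of quantum knot invariants}, Commun. Math. Phys. \textbf{386} (2021) 469--493.

\bibitem{FW} V.~Fantini and C.~Wheeler, \emph{Summability for state integrals of hyperbolic knots}, arXiv:2410.20973.

\bibitem{GW} S.~Garoufalidis and C.~Wheeler, \emph{Modular $q$-holonomic modules}, arXiv:2203.17029.

\bibitem{GRW} S.~Garoufalidis, D.~Radchenko and C.~Wheeler, \emph{Real quadratic fields and finite quantum dilogarithms II: traces of quantum modular cocycles}, arXiv:2611.12257.

\bibitem{Sturm} J.~Sturm, \emph{On the congruence of modular forms}, Lecture Notes in Math. \textbf{1240} (1987) 275--280.

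\bibitem{LZ} J.~Lewis and D.~Zagier, \emph{Period functions for Maass wave forms. I}, Ann. of Math. \textbf{153} (2001) 191--258.

\bibitem{BLZ} R.~Bruggeman, J.~Lewis and D.~Zagier, \emph{Period functions for Maass wave forms and cohomology}, Mem. Amer. Math. Soc. \textbf{237} (2015), no.~1118.

\bibitem{Mayer} D.~Mayer, \emph{The thermodynamic formalism approach to Selberg's zeta function for $\mathrm{PSL}(2,\mathbb{Z})$}, Bull. Amer. Math. Soc. \textbf{25} (1991) 55--60.

\bibitem{Norlund} N.~E.~N\"orlund, \emph{Vorlesungen \"uber Differenzenrechnung}, Springer (1924).

\bibitem{Kur} M.~Kuranishi, \emph{New proof for the existence of locally complete families of complex structures}, in Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer (1965) 142--154.

\bibitem{CDS} O.~Costin, G.~V.~Dunne and A.~Saraeb, \emph{Resurgent rigidity of mock theta functions: uniqueness and natural boundary crossing}, arXiv:2609.40276.

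\bibitem{BoLZ} A.~R.~Booker, M.~Lee and N.~Zubrilina, \emph{Towards a twistless converse theorem}, arXiv:2611.07921.

\bibitem{Birkhoff} G.~D.~Birkhoff, \emph{General theory of linear difference equations}, Trans. Amer. Math. Soc. \textbf{12} (1911) 243--284.

\bibitem{BF} B.~L.~J.~Braaksma and B.~F.~Faber, \emph{Multisummability for some classes of difference equations}, Ann. Inst. Fourier \textbf{46} (1996) 183--217.

\bibitem{BK} B.~L.~J.~Braaksma and R.~Kuik, \emph{Resurgence relations for classes of differential and difference equations}, Ann. Fac. Sci. Toulouse Math. \textbf{13} (2004) 479--492.

\bibitem{Kato} T.~Kato, \emph{Perturbation theory for linear operators}, Springer (1966).

\bibitem{GR} R.~C.~Gunning and H.~Rossi, \emph{Analytic functions of several complex variables}, Prentice-Hall (1965).

\end{thebibliography}

\end{document}
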